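\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Pol}{\mathsf{Pol}^{\mathsf I}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Sh}{\widehat{S}}
\renewcommand{\k}{\Bbbk}

\title{On the Indecomposability of Schur Superfunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Axtell's theorem that Schur superfunctors are
indecomposable, including his finer statements on the highest weight vector
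of a Schur supermodule. The proof consists of a pigeonhole count and the
computation of one coefficient. It needs no straightening law, standard basis
or supergroup theory, and the signs in the action of the Schur superalgebra
never have to be determined.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $\k$ be a field of characteristic different from $2$, and let $\nu$ be a
partition of $d$. Akin, Buchsbaum and Weyman \cite{ABW} realized the Schur
module of shape $\nu$ as the image of a map from a tensor product of exterior
powers to a tensor product of symmetric powers. In \cite{Ax}, Axtell carried
this construction over to superspaces. He obtained the \emph{Schur
superfunctor} $\Sh_\nu$, an object of the category $\Pol_d$ of strict
polynomial superfunctors of \cite{AxSpin}, and proved that it is indecomposable.

He deduced this from a theorem on the value of $\Sh_\nu$ at $M=\k^{m|n}$, for
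$\nu$ with at most $m$ rows \cite[Theorem 5.2.6]{Ax}. Let $N$ be the span of
the raising operators in the Schur superalgebra $S(m|n,d)$. The theorem says
that a certain canonical vector $c$ lies in every nonzero $N$-submodule of
$\Sh_\nu(M)$, that $c$ spans the $N$-invariants, and that $\Sh_\nu(M)$ is
$N$-indecomposable. The proof in \cite{Ax} follows De Concini, Eisenbud and
Procesi \cite[Theorem 3.3]{DEP}. It first establishes a straightening law, a
presentation by generators and relations, and a standard basis. It then shows
that suitable raising operators act on this basis in a triangular way.

We show that all of these steps can be omitted. By construction, $\Sh_\nu(M)$
lies in a tensor product of symmetric powers, which has an obvious basis of
monomials. We use the same kind of raising operators as \cite{Ax}, but compute
them in this ambient basis. There they simply read off coordinates:
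\[
E^{(\bs r,\bs j)}\,v\ =\ \pm\, v_{\bs j}\; c \qquad (v\in \Sh_\nu(M)),
\]
where $v_{\bs j}$ is the coefficient in $v$ of the monomial indexed by $\bs j$
(Lemma \ref{lem:coeff}). Axtell's theorem follows at once (Theorem
\ref{thm:main}). So does the statement for superfunctors (Proposition
\ref{prop:functor}), for which we do not need the equivalence between $\Pol_d$
and a category of supermodules.

Sections \ref{sec:prelim} and \ref{sec:schur} recall the definitions, and the
whole proof is in Sections \ref{ss:lemmas} and \ref{ss:main}. The definition of
$N$ in \cite{Ax} depends on a choice of orbit representatives. Section
\ref{ss:N}, which is not used elsewhere, explains our reading of it and shows
that the theorem holds even if only upper triangular operators are allowed.
The standard basis and filtration theorems of \cite{Ax} are neither used nor
reproved.

The two ideas in the proof are classical for ordinary vector spaces. Lemma
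\ref{lem:weights} is the usual pigeonhole argument on the columns of a tableau.
The computation in Lemma \ref{lem:coeff} is a coordinate form of the fact that
tensor products of symmetric powers, or dually of divided powers, detect weight
spaces; see \cite{AB}, \cite[\S2]{FS} and \cite[\S5]{Kr}. The way they are
combined resembles the proof of James's submodule theorem \cite[\S4]{James}.
Our contribution is the observation that these two steps apply directly to
superspaces and give the whole of Axtell's theorem.

There is also a route to such results through algebraic groups. An induced
module has a simple socle because the big cell is dense \cite[II.2]{Ja}. For
the induced supermodules of $GL(m|n)$, see Zubkov \cite{Zu}, and for the
costandard supermodules of $S(m|n,d)$, see La Scala and Zubkov \cite{LZ}. To
obtain the theorem in that way, one must set up induction for supergroups, embed
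$\Sh_\nu(M)$ in an induced supermodule, and pass from the unipotent supergroup
to $N$. The proof below uses only the definitions.

\section{Superalgebra Preliminaries}\label{sec:prelim}

\subsection{Tensor powers}

Let $M=\k^{m|n}$ have homogeneous basis $Z_1,\dots,Z_{m+n}$. The vector $Z_a$
and the \emph{letter} $a$ are even if $a\le m$, and odd otherwise. A
\emph{word} is a sequence $\bs i=(i_1,\dots,i_d)$ of letters. The tensors
$Z^{\bs i}=Z_{i_1}\otimes\cdots\otimes Z_{i_d}$ form a basis of $M^{\otimes d}$.

The symmetric group $\Si_d$ acts on the right of $M^{\otimes d}$ by permuting
places, with a factor $-1$ whenever two odd vectors pass each other. Thus
$Z^{\bs i}.\sigma=\pm Z^{\bs i.\sigma}$. If two places of $\bs i$ carry the same
letter, their transposition multiplies $Z^{\bs i}$ by $1$ when the letter is
even, and by $-1$ when it is odd.

The \emph{weight} $\wt(\bs i)$ of $\bs i$, and of $Z^{\bs i}$, is the sequence
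whose $a$-th term counts the occurrences of $a$ in $\bs i$. We order weights
lexicographically: $\alpha>\beta$ if the first nonzero term of $\alpha-\beta$
is positive.

\subsection{The Schur superalgebra $S(m|n,d)$}

The \emph{Schur superalgebra} is $S(m|n,d)=\End_{\k\Si_d}(M^{\otimes d})$.
Write $(\bs i,\bs j)\sim(\bs k,\bs l)$ if the two pairs of words lie in the same
$\Si_d$-orbit. This means that the lists of pairs of letters $(i_s,j_s)$ and
$(k_s,l_s)$ agree up to order. Call $(\bs i,\bs j)$ \emph{strict} if no pair
made of an even and an odd letter is repeated in its list.

For $(\bs i,\bs j)$ strict, let $E^{(\bs i,\bs j)}\in S(m|n,d)$ be the sum of
the distinct $\Si_d$-conjugates of the matrix unit $Z^{\bs j}\mapsto Z^{\bs i}$.
Up to sign, these are the basis elements used in \cite{BK} and
\cite[\S5.1]{Ax}. By strictness, the stabilizer of $(\bs i,\bs j)$ is generated
by transpositions that multiply $Z^{\bs i}$ and $Z^{\bs j}$ by the same sign.
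So there is exactly one conjugate for each pair in the orbit, and
\begin{equation}\label{eq:action}
E^{(\bs i,\bs j)}Z^{\bs l}\ =\sum_{\bs k\,:\ (\bs k,\bs l)\sim(\bs i,\bs j)}\pm\, Z^{\bs k}.
\end{equation}
In particular, $E^{(\bs i,\bs j)}$ sends the weight space of weight $\wt(\bs j)$
to that of weight $\wt(\bs i)$, and kills the other weight spaces.

\begin{definition}\label{def:N}
Let $N=N(m|n,d)$ be the span of the $E^{(\bs i,\bs j)}$ with
$\wt(\bs i)>\wt(\bs j)$. An \emph{$N$-submodule} of an $S(m|n,d)$-supermodule is
any subspace stable under $N$. A vector $v$ is \emph{$N$-invariant} if $Nv=0$.
\end{definition}

\section{The Schur Superfunctors}\label{sec:schur}

\subsection{Schur supermodules and Schur superfunctors}

Fix a partition $\nu$ of $d$, with $l(\nu)$ rows and conjugate $\nu'$. Number
the boxes of its diagram $1,\dots,d$ along successive rows, so that words become
fillings of the diagram. Let $C\subset\Si_d$ be the subgroup preserving each
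column, and put
\[
A=\{w\in M^{\otimes d}\ :\ w.\sigma=\sgn(\sigma)\,w\ \text{ for all }\sigma\in C\}.
\]
Let $S^hM$ denote the $\Si_h$-coinvariants of $M^{\otimes h}$, and let
\[
\pi: M^{\otimes d}\twoheadrightarrow S^\nu M=S^{\nu_1}M\otimes S^{\nu_2}M\otimes\cdots
\]
be the quotient map.

\begin{definition}
The \emph{Schur supermodule} of shape $\nu$ is $\Sh_\nu(M)=\pi(A)\subset S^\nu M$.
\end{definition}

Both $A$ and $\ker\pi$ are defined by the action of $\Si_d$. They are therefore
stable under $S(m|n,d)$ and are sums of their weight spaces, and $\pi$ is a
homomorphism of $S(m|n,d)$-supermodules. For the same reason,
$U\mapsto\Sh_\nu(U)$ is a functor on the category whose objects are finite
dimensional superspaces and whose morphism spaces are
$\Hom_{\k\Si_d}(U^{\otimes d},V^{\otimes d})$. The even linear functors from this
category to finite dimensional superspaces are the objects of $\Pol_d$, and
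$\Sh_\nu\in\Pol_d$ is the \emph{Schur superfunctor}.

\begin{remark}
This is the object defined in \cite[\S3.2]{Ax} as the image of
\[
\hat\theta_\nu:\ \Gamma_\Pi^{\nu'}M\hookrightarrow M^{\otimes d}
\longrightarrow M^{\otimes d}\stackrel{\pi}{\longrightarrow}S^\nu M,
\]
where the middle arrow reorders the factors from columns to rows. Indeed,
$\Gamma_\Pi^{\nu'}M$ has one tensor factor $((\Pi M)^{\otimes h})^{\Si_h}$ for each
column, where $h$ is the height of the column and $\Pi$ reverses parity. The
natural isomorphism $(\Pi M)^{\otimes h}\cong M^{\otimes h}$ twists the action of
$\Si_h$ by the sign character. So the composite of the first two arrows has
image $A$.
\end{remark}

\subsection{Monomials and the canonical vector}

A word is \emph{row standard} if each of its rows is weakly increasing and has
no repeated odd letter. Put $x^{\bs j}=\pi(Z^{\bs j})$. Since $\bigoplus_h S^hM$
is a polynomial algebra tensored with an exterior algebra, the \emph{monomials}
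$x^{\bs j}$ with $\bs j$ row standard form a basis of $S^\nu M$. We write
$v=\sum_{\bs j} v_{\bs j}\,x^{\bs j}$ for the expansion of $v\in S^\nu M$ in this
basis. For an arbitrary word $\bs k$, the element $x^{\bs k}$ is either zero or,
up to sign, the monomial obtained by sorting the rows of $\bs k$.

Suppose now that $l(\nu)\le m$. Let $\bs r$ be the word whose $a$-th row is
filled with the letter $a$, for every $a$. Its letters are even and its weight is
$\nu$. Note that $(\bs r,\bs k)\sim(\bs r,\bs l)$ exactly when $\bs k$ and $\bs l$
differ by a rearrangement within rows. The \emph{canonical vector} is
\[
c=\sum_{\sigma\in C}\sgn(\sigma)\,x^{\bs r.\sigma}\ \in\ \Sh_\nu(M).
\]
Only $\sigma=1$ contributes to the monomial $x^{\bs r}$. Hence $c_{\bs r}=1$, and
in particular $c\ne0$.

\section{Highest Weight Theory}

We assume $l(\nu)\le m$ whenever the supermodule $\Sh_\nu(M)$ is considered.

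\subsection{Weights and coefficients}\label{ss:lemmas}

\begin{lemma}\label{lem:weights}
Every weight of $\Sh_\nu(M)$ is $\le\nu$, and the weight space of weight $\nu$
is $\k c$.
\end{lemma}

\begin{proof}
Let $0\ne w\in A$ have weight $\alpha\ge\nu$, and let $Z^{\bs k}$ occur in $w$.
No even letter is repeated in a column of $\bs k$, because the transposition of
the two boxes would fix $Z^{\bs k}$ and negate $w$.

We show by induction on $a=1,\dots,l(\nu)$ that the letter $a$ occurs in $\bs k$
once in each of the $\nu_a$ columns of height $\ge a$, and nowhere else. By
induction, the shorter columns are already filled with smaller letters. So the
even letter $a$ can occur only in these $\nu_a$ columns, at most once in each.
Also $\alpha_b=\nu_b$ for $b<a$, so $\alpha_a\ge\nu_a$, and $a$ occurs in all of
them.

Thus $\bs k\in\bs r.C$. As $w\in A$, it follows that $w$ is a multiple of
$\sum_{\sigma\in C}\sgn(\sigma)Z^{\bs r.\sigma}$. Now apply $\pi$.
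\end{proof}

\begin{lemma}\label{lem:coeff}
Let $\bs j$ be row standard. Then $(\bs r,\bs j)$ is strict, and
\[
E^{(\bs r,\bs j)}\,v=\pm\,v_{\bs j}\;c\qquad\text{for all }v\in\Sh_\nu(M).
\]
\end{lemma}

\begin{proof}
The pair is strict because the letters of $\bs r$ are even and no row of $\bs j$
repeats an odd letter. The vector $E^{(\bs r,\bs j)}v\in\Sh_\nu(M)$ has weight
$\nu$. By Lemma \ref{lem:weights} it equals $tc$ for some $t\in\k$, and $t$ is
its coefficient at $x^{\bs r}$. By (\ref{eq:action}),
\[
E^{(\bs r,\bs j)}\,v\ =\sum_{\bs l\text{ row standard}}\ \
\sum_{\bs k\,:\ (\bs k,\bs l)\sim(\bs r,\bs j)}\pm\,v_{\bs l}\,x^{\bs k}.
\]
The rows of $\bs r$ are constant, so only $\bs k=\bs r$ contributes to
$x^{\bs r}$. Then $(\bs r,\bs l)\sim(\bs r,\bs j)$, which for row standard words
means $\bs l=\bs j$. Hence $t=\pm v_{\bs j}$.
\end{proof}

\subsection{Indecomposability}\label{ss:main}

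The following is \cite[Theorem 5.2.6]{Ax}. There $\nu$ is written $\lambda'$, and
$c$ is, up to sign, the image under $\hat\theta_{\nu}$ of the vector
$Z_\Pi^{(\mathfrak c_\lambda)}$.

\begin{theorem}\label{thm:main}
Let $M=\k^{m|n}$, and let $\nu$ be a partition of $d$ with $l(\nu)\le m$. Then:
\begin{itemize}
\item[(i)] $c$ lies in every nonzero $N$-submodule of $\Sh_\nu(M)$;
\item[(ii)] the space of $N$-invariants of $\Sh_\nu(M)$ is $\k c$;
\item[(iii)] $\Sh_\nu(M)$ is indecomposable over $N$, and hence over $S(m|n,d)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:weights}, $Nc=0$. Let $v\in\Sh_\nu(M)$ lie outside $\k c$. By
the same lemma, $v_{\bs j}\ne0$ for some row standard $\bs j$ with
$\wt(\bs j)<\nu$. Then $E^{(\bs r,\bs j)}$ belongs to $N$, and by Lemma
\ref{lem:coeff} it sends $v$ to a nonzero multiple of $c$. This proves (i) and
(ii). By (i), any two nonzero $N$-submodules have nonzero intersection, which
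gives (iii).
\end{proof}

We deduce \cite[Proposition 5.2.7]{Ax}.

\begin{proposition}\label{prop:functor}
For every partition $\nu$ of $d$, the object $\Sh_\nu$ of $\Pol_d$ is
indecomposable.
\end{proposition}

\begin{proof}
The functor is nonzero, since $c\neq0$. Suppose that $\Sh_\nu=F\oplus G$, with
$F(U)\ne0$ and $G(V)\ne0$. Put $M=U\oplus V\oplus\k^{l(\nu)|0}$. The $d$-th tensor
powers of the inclusions and projections exhibit $F(U)$ as a retract of $F(M)$,
and $G(V)$ as a retract of $G(M)$. So $\Sh_\nu(M)=F(M)\oplus G(M)$ is a direct sum
of two nonzero submodules, contrary to Theorem \ref{thm:main}(iii).
\end{proof}

\subsection{The choice of raising operators}\label{ss:N}

In \cite[\S5.2]{Ax}, the space $N$ is described as the span of the
$E^{(\bs i,\bs j)}$ such that $\bs i$ precedes $\bs j$ lexicographically. This
condition is not constant on $\Si_d$-orbits. We have applied it to the increasing
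rearrangements of $\bs i$ and $\bs j$, which gives Definition \ref{def:N}. This
agrees with the proof of \cite[Lemma 5.2.3]{Ax}, where these operators are taken
to move weights strictly in one direction.

\begin{remark}
If arbitrary orbit representatives are allowed, one gets a space containing $N$,
as is seen by choosing $\bs i$ weakly increasing. Parts (i) and (iii) of Theorem
\ref{thm:main} hold for that space a fortiori, and its invariants lie in $\k c$.
However, it need not kill $c$, so (ii) is false under that reading. For
$M=\k^{2|0}$ and $\nu=(1,1)$, the operator $E^{((1,2),(2,1))}$ sends
$c=Z_1\otimes Z_2-Z_2\otimes Z_1$ to $-c$.
\end{remark}

One may also ask for fewer operators. Write $\bs i\le\bs j$ if $i_s\le j_s$ for
all $s$, and let $N^+$ be the span of the $E^{(\bs i,\bs j)}$ with $\bs i\le\bs j$
and $\bs i\ne\bs j$. These conditions imply $\wt(\bs i)>\wt(\bs j)$, so
$N^+\subset N$. The operators used in Axtell's proof lie in $N^+$, and we finish by
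showing that this sharper form of the theorem needs no standard basis either. The
use of an entrywise minimum below is suggested by Green's triangular decomposition
of the Schur algebra \cite{Gr}.

\begin{proposition}
Theorem \ref{thm:main} remains true if $N$ is replaced by $N^+$, or by any
subspace between $N^+$ and $N$.
\end{proposition}

\begin{proof}
Since $Nc=0$, it suffices to show that $c\in N^+v$ for each $v\in\Sh_\nu(M)$
outside $\k c$. After subtracting a multiple of $c$, we may assume that
$v_{\bs r}=0$. Let $\delta(\bs k,\bs l)$ be the number of places where $\bs k$ and
$\bs l$ differ; it depends only on the orbit of $(\bs k,\bs l)$. Among the row
standard $\bs j$ with $v_{\bs j}\ne0$, choose one with $\delta(\bs r,\bs j)$
minimal. Then $\bs j\neq\bs r$, so by Lemma \ref{lem:coeff} it is enough to prove
that $\bs r\le\bs j$.

Let $\bs i=\min(\bs r,\bs j)$, taken entrywise. This is a row standard word in even
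letters. The pair $(\bs i,\bs j)$ is strict, because $i_s=r_s$ whenever $j_s$ is
odd. By (\ref{eq:action}), the coefficient of $x^{\bs i}$ in $E^{(\bs i,\bs j)}v$ is
a sum of terms $\pm v_{\bs l}$, one for each pair $(\bs k,\bs l)$ with $\bs l$ row
standard and
\begin{equation}\label{eq:pairs}
v_{\bs l}\ne0,\qquad(\bs r,\bs k)\sim(\bs r,\bs i),\qquad(\bs k,\bs l)\sim(\bs i,\bs j).
\end{equation}
For such a pair we have $\bs k\le\bs r$ and $\bs k\le\bs l$, and
\[
\delta(\bs r,\bs l)\le\delta(\bs r,\bs k)+\delta(\bs k,\bs l)
=\delta(\bs r,\bs i)+\delta(\bs i,\bs j)=\delta(\bs r,\bs j)\le\delta(\bs r,\bs l).
\]
Equality in the first step forces $k_s\in\{r_s,l_s\}$ for all $s$, so
$\bs k=\min(\bs r,\bs l)$. Hence the pairs of unequal letters in the list of
$(\bs r,\bs l)$ are, with multiplicity, those of $(\bs r,\bs k)$ together with those
of $(\bs k,\bs l)$. The same holds with $\bs i,\bs j$ in place of $\bs k,\bs l$. By
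(\ref{eq:pairs}), each letter $b\ne a$ therefore occurs equally often in the $a$-th
rows of $\bs l$ and $\bs j$. So does the letter $a$, since these rows have the same
length. Thus $\bs l=\bs j$ and $\bs k=\bs i$.

The coefficient is therefore $\pm v_{\bs j}\ne0$, and $\wt(\bs i)$ is a weight of
$\Sh_\nu(M)$. As $\bs i\le\bs r$, Lemma \ref{lem:weights} forces $\bs i=\bs r$. This
means that $\bs r\le\bs j$.
\end{proof}

\end{document}
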